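\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ball}{\mathcal{B}_\rho(q_0)}
\newcommand{\qd}{q^\dagger}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Multilevel solves in the IRGNM for parameter identification in PDEs:\\
regularization at the cost of the forward problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total work needed to regularize a nonlinear ill-posed problem when a forward, linearized or adjoint solve of accuracy $\eps$ costs $\eps^{-\gamma}$. We first prove convergence and rates for an inexact iteratively regularized Gauss-Newton method (IRGNM) with a strongly convex penalty under the tangential cone condition. The Newton steps are then computed by a multilevel iteration whose coarsest level does not depend on the regularization parameter. For $\gamma>1$ the whole reconstruction from data with noise level $\delta$ costs $O(\delta^{-\gamma})$, a bounded multiple of one forward solve of accuracy $\delta$. This requires no source condition and no assumption on the degree of ill-posedness. Under H\"older source conditions we determine the exact order of the complexity for every $\gamma>0$. Finally, we show that a potential in a three-dimensional elliptic equation can be identified in $O(\delta^{-3/2})$ arithmetic operations.
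\end{abstract}

\section{Introduction}

Let $Q$ and $G$ be real Hilbert spaces. We consider an ill-posed equation
\begin{equation}\label{OEq}
F(q)=g
\end{equation}
for a parameter $q\in Q$, given data $g^\delta\in G$ with
\begin{equation}\label{noise}
\|g-g^\delta\|\le\delta .
\end{equation}
In parameter identification, $F(q)$ is an observation of the solution of a PDE in which $q$ enters. Applying $F'(q)$ or $F'(q)^*$ means solving the linearized or the adjoint PDE. All three problems can only be solved approximately, at a cost that grows like $\eps^{-\gamma}$ as the error $\eps$ decreases. For instance, $\gamma=d/2$ for linear finite elements in $d$ dimensions, a multigrid solver and errors measured in $L^2$.

A standard regularization method for \eqref{OEq} is the IRGNM \cite{Bak},
\begin{equation}\label{IRGNM}
q_{k+1}=\argmin_{q}\ \|F'(q_k)(q-q_k)+F(q_k)-g^\delta\|^2+\sigma_k^2\,\cR(q),
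\end{equation}
with a penalty such as $\cR(q)=\|q-q_0\|^2$. It becomes expensive as $\delta\to0$ for two reasons. The PDE must be resolved to accuracy $\delta$, and the condition number $\sigma_k^{-2}$ of \eqref{IRGNM} blows up, so that each step takes more and more PDE solves. On a single mesh these two factors multiply.

Kaltenbacher, Kirchner and Veljovi\'c \cite{KKV} showed that the convergence theory of \eqref{IRGNM} survives discretization if four quantities of interest are controlled in each step; see also \cite{KKV2,CKW}. Their purpose was to save computational effort. They give no bound on the work, however, and doubt that the nested loops of their algorithm save computing time. Optimality in relation to the noise level is also raised as an open problem in \cite{JXZ}.

Our aim is to determine how much work is necessary. Under the tangential cone condition used in \cite{KKV}, and with only upper bounds on the discretization errors, we prove the following.
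\begin{itemize}
\item If $\gamma>1$, a multilevel version of \eqref{IRGNM} is a convergent and order optimal regularization method with total work $O(\delta^{-\gamma})$. This includes all inner iterations and the a posteriori choice of all $\sigma_k$ (Theorem~\ref{work}). Up to a constant factor, the inverse problem is then no more expensive than one forward solve.
\item If the discrete spaces of accuracy $\eps$ have dimension $\eps^{-\beta}$ and a H\"older source condition with exponent $\nu\le\frac12$ holds, the least cost of PDE solves with which a deterministic algorithm can attain the optimal rate has the exact order
\[
\delta^{-\gamma}+\delta^{-\frac{\beta+\gamma}{(1+\beta)(2\nu+1)}} .
\]
Every method confined to one level is worse by a power of $\delta$ (Theorem~\ref{optimal}).
\end{itemize}

Multilevel methods for ill-posed problems have a long history. The preconditioners for Tikhonov regularization in \cite{King,Rie,HV,DD} are analyzed for a coarsest level that is fine enough relative to the regularization parameter, so the coarse problem grows as $\delta\to0$. The multigrid methods in \cite{KS,Kal} use special smoothers and lower as well as upper estimates for the discretized operator. The parameter-robust solvers in \cite{SSZ,MNN} rely on the structure of particular optimality systems. Weissmann, Wilson and Zech \cite{WWZ} increase the accuracy along an iteration with a fixed contraction factor and gain a logarithm; here the contraction factor of a standard iteration would tend to one. Paing and Jacot \cite{PJ} recently showed, with a randomized multilevel gradient, that for $\gamma>2$ a convex function can be minimized at the cost of one accurate gradient. Our first result is of a similar kind, but it is deterministic, holds for $\gamma>1$, and concerns a nonlinear problem that is ill-posed.

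Our inner iteration builds on sliding methods, which evaluate the terms of a sum at different frequencies \cite{LO,KB}. It is closest to the multi-timescale method of Zhang and Jaillet \cite{ZJ}, from which we take the use of one proximal term per time scale, and it uses Tseng's correction step \cite{Tse}. The new element is to identify time scales with discretization levels, with proximal weights proportional to the discretization errors, and to apply each solver only to a difference of iterates. The errors of all coarse solvers are then absorbed, even if these solvers are nonlinear and mutually inconsistent.

Section~\ref{sec_main} sets out the assumptions and the outer iteration. Subsections~\ref{sub_conv} and~\ref{sub_rates} give convergence and rates under an accuracy requirement on the Newton step, and Subsection~\ref{sub_step} shows how to meet it. The work is bounded from above in Subsection~\ref{sub_work} and from below in Subsection~\ref{sub_opt}. Subsection~\ref{sub_ex} treats a finite element example, and Section~\ref{sec_concl} contains concluding remarks.

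\section{Multilevel form of the discretized IRGNM}\label{sec_main}

Let $\ball$ be the closed ball of radius $\rho$ around $q_0$.

\begin{ass}\label{assF}
The operator $F$ is Fr\'echet differentiable on $\ball$ with $\|F'(q)\|\le1$, and
\begin{equation}\label{tcc}
\|F(q)-F(\bar q)-F'(q)(q-\bar q)\|\le\tfrac14\|F(q)-F(\bar q)\|\qquad\forall q,\bar q\in\ball .
\end{equation}
The penalty $\cR\colon Q\to[0,\infty]$ is lower semicontinuous, $\cR-\|\cdot\|^2$ is convex, and $\cR(q_0)=0$. Equation \eqref{OEq} has a solution $\qd$ with $\cR(\qd)\le\rho^2/4$, and \eqref{noise} holds with $0<\delta\le\rho/100$.
\end{ass}

The bound on $F'$ is a normalization of the norm in $G$. Strong convexity gives $\cR(q)\ge\|q-q_0\|^2$. Convex constraints, total variation or sparsity terms can be added to the quadratic penalty.

Throughout we put $\eps_j=2^{-j}$ and call $j\ge1$ a level.

\begin{ass}\label{assD}
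There are closed subspaces $Q_1\subseteq Q_2\subseteq\dots\subseteq Q$ and $G_1\subseteq G_2\subseteq\dots\subseteq G$, with orthogonal projections all denoted by $P_j$, and numbers $0<c_1\le c_2\le\dots$, such that for all $q\in\ball$, $T=F'(q)$ and $j\ge1$
\begin{equation}\label{proj}
\|T-P_jTP_j\|\le\eps_j .
\end{equation}
On each level there are three routines, each of cost $c_j$ per call. Given $q\in\ball$ and, respectively, $h\in Q_j$ or $p\in G_j$, they return $F_j(q)\in G_j$, $T_j(h)\in G_j$ and $T_j^\sharp(p)\in Q_j$ with
\begin{equation}\label{routines}
\|F_j(q)-F(q)\|\le\rho\eps_j,\quad
\|T_j(h)-P_jTh\|\le\eps_j\|h\|,\quad
\|T_j^\sharp(p)-P_jT^*p\|\le\eps_j\|p\| .
\end{equation}
\end{ass}

The \emph{work} of an algorithm is the sum of the costs of its calls. The remaining arithmetic is counted in Theorem~\ref{work}\,(iii).

\begin{rem}
The routines $T_j$ and $T_j^\sharp$ need not be linear or adjoint to each other. The choice $Q_j=Q$, $G_j=G$ is allowed and makes \eqref{proj} trivial. Each call may therefore refine its own mesh until a reliable error estimator certifies \eqref{routines}.
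\end{rem}

We fix $\theta=10^{-2}$ and $\mu=10^{-3}$. For $0<\sigma\le1$ let $J(\sigma)$ be the smallest level $J$ with $\eps_J\le\mu\sigma$. In step $k$ we write $T=F'(q_k)$ and replace $F(q_k)-g^\delta$ by a computed residual $b$. Instead of the minimizer in \eqref{IRGNM} we accept any $q$ that satisfies
\begin{multline}\label{acc}
(1-\theta)\Big(\sigma^{-2}\|T(q-q_k)+b\|^2+\|q-\tilde q\|^2\Big)+\cR(q)\\
\le\sigma^{-2}\|T(\tilde q-q_k)+b\|^2+\cR(\tilde q)+\theta\|\tilde q-q_k\|^2\qquad\forall\tilde q\in Q .
\end{multline}
The exact minimizer has this property with $\theta=0$. As in \cite{KKV}, the parameter $\sigma$ is selected by a discrepancy principle for the linearized equation.

\begin{algorithm}[Outer iteration]\label{outer}
Start from $q_0$ and put $r_k=0.96^k\rho$. Let $k_*$ be the first index with $r_{k_*}<100\,\delta$. For $k=0,\dots,k_*-1$:
\begin{enumerate}
\item Let $\ell_k$ be the smallest level with $200\rho\,\eps_{\ell_k}\le r_k$, and set $b=F_{\ell_k}(q_k)-P_{\ell_k}g^\delta$.
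\item For $\sigma=1,\frac12,\frac14,\dots$ compute a $q$ satisfying \eqref{acc} and, with $J=J(\sigma)$, the number
\[
Z=\|T_J(P_J(q-q_k))+b\|+2\eps_J\|q-q_k\| .
\]
Reject $\sigma$ if $Z>0.45\,r_k$. Otherwise set $q_{k+1}=q$ and go to the next $k$.
\end{enumerate}
The output is $q_{k_*}$.
\end{algorithm}

We measure the smoothness of $\qd$ by
\[
\varphi(r)=\sup\{\cR(\qd)-\cR(q):\ \|F'(\qd)(q-\qd)\|\le r\},\qquad \cE(r)=\sqrt{\rho r+\varphi(r)},
\]
in the manner of variational source conditions, cf.~\cite{Fle}. The algorithm does not use these functions. Since $\cR$ is convex, $\varphi$ is concave. It is also nondecreasing with $0\le\varphi\le\rho^2/4$. Hence $\cE$ is nondecreasing, and
\begin{equation}\label{Eprop}
\cE(\lambda r)^2\le\lambda\,\cE(r)^2\quad(\lambda\ge1),\qquad r\le\cE(r)\le2\rho\quad(r\le\rho).
\end{equation}

\subsection{Convergence}\label{sub_conv}

\begin{thm}\label{conv}
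Let Assumptions~\ref{assF} and~\ref{assD} hold. Then Algorithm~\ref{outer} terminates and has the following properties.
\begin{itemize}
\item[(i)] For $k\le k_*$ we have $q_k\in\ball$ and
\begin{equation}\label{inv}
\|F(q_k)-g\|\le r_k,\qquad \|q_k-\qd\|^2\le\min\{\rho^2,\,5\cE(r_k)^2\}.
\end{equation}
Every $\sigma$ tried in step $k$ satisfies $\sigma\ge r_k/(7\cE(r_k))$.
\item[(ii)] $\|F(q_{k_*})-g^\delta\|\le101\,\delta$ and $\|q_{k_*}-\qd\|\le23\,\cE(\delta)$.
\item[(iii)] Exactly one solution of \eqref{OEq} minimizes $\cR$ among the solutions in $\ball$, and $q_{k_*}$ converges to it in norm as $\delta\to0$.
\end{itemize}
\end{thm}

\begin{proof}
(i): For $k=0$, \eqref{inv} follows from $\|q_0-\qd\|\le\rho/2$, $\|F'\|\le1$ and \eqref{Eprop}. Assume it for some $k<k_*$, and write $r=r_k$, $e=\|q_k-\qd\|$ and $\cE=\cE(r)$.

Since $F_{\ell_k}(\qd)\in G_{\ell_k}$, we have $\|g-P_{\ell_k}g\|\le\rho\eps_{\ell_k}$. Therefore
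\begin{equation}\label{berr}
\|b-(F(q_k)-g)\|\le2\rho\eps_{\ell_k}+\delta\le0.02\,r ,
\end{equation}
and \eqref{tcc} gives $\|T(\qd-q_k)+b\|\le0.27\,r$. For a trial $(\sigma,q)$ put
\[
t=r/\sigma,\qquad v=q-\qd,\qquad \varrho=\|T(q-q_k)+b\|,\qquad \Delta=\cR(\qd)-\cR(q).
\]
Inequality \eqref{acc} with $\tilde q=\qd$ yields
\begin{equation}\label{key}
(1-\theta)\big(\varrho^2/\sigma^2+\|v\|^2\big)\le\Delta+0.0729\,t^2+\theta e^2 .
\end{equation}
By \eqref{proj} and \eqref{routines},
\[
\varrho\le Z\le\varrho+4\eps_J\|q-q_k\|\le\varrho+\theta\sigma(\|v\|+e).
\]
The Cauchy-Schwarz inequality and \eqref{key} now give
\[
Z^2/\sigma^2\le(1+\theta^2+\theta)\big(\varrho^2/\sigma^2+\|v\|^2+\theta e^2\big)\le1.03\,\big(\Delta+0.0729\,t^2+2\theta e^2\big).
\]
If $\sigma$ is rejected, then $0.27\,r<0.6\,Z$, so that $0.0729\,t^2<0.36\,Z^2/\sigma^2$ and
\begin{equation}\label{rej}
0.6\,(Z/r)^2\,t^2\le\Delta+2\theta e^2,\qquad Z/r>0.45 .
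\end{equation}

We first insert the crude bounds $\Delta\le\rho^2/4$ and $e\le\rho$ in \eqref{rej}. They show that $t<1.5\rho$ for every rejected trial. The first trial has $t=r\le\rho$, and $t$ doubles from one trial to the next. So the search terminates, and $t\le3\rho$ for all trials. By \eqref{key},
\[
\cR(q)+0.99\|v\|^2\le(0.25+0.6561+0.01)\rho^2<0.92\rho^2 .
\]
Thus every trial point lies in $\ball$ and has $\|v\|\le\rho$.

We may therefore apply \eqref{tcc} to $q_k$ and $q$. With \eqref{berr} we get $\|F(q)-g\|\le\frac14(\|F(q)-g\|+r)+Z+0.02\,r$. Solving for $\|F(q)-g\|$ and then applying \eqref{tcc} at $\qd$, we obtain
\begin{equation}\label{res}
\|F(q)-g\|\le\tfrac43(0.27\,r+Z),\qquad \|F'(\qd)v\|\le\tfrac53(0.27\,r+Z).
\end{equation}
For a rejected trial the last bound is at most $8Z/3$, and $8Z/3>r$. Hence $\Delta\le\frac{8Z}{3r}\cE^2$ by \eqref{Eprop}. Inserting this and $e^2\le5\cE^2$ in \eqref{rej} gives
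\[
t^2\le\Big(\frac{8}{3\cdot0.6\cdot0.45}+\frac{0.1}{0.6\cdot0.45^2}\Big)\cE^2\le11\,\cE^2 .
\]
As the first trial has $t=r\le\cE$, all trials satisfy $t^2\le44\,\cE^2$. This proves the bound on $\sigma$.

For the accepted trial, \eqref{res} gives $\|F(q)-g\|\le0.96\,r=r_{k+1}$ and $\Delta\le\varphi(1.2\,r)\le1.2\,\cE^2$. By \eqref{key},
\[
\|v\|^2\le\frac{1.2+0.0729\cdot44+0.05}{0.99}\,\cE^2\le4.8\,\cE(r_k)^2\le5\,\cE(r_{k+1})^2 .
\]
This completes the induction.

(ii): Use \eqref{inv}, $r_{k_*}<100\delta$ and $\cE(100\delta)\le10\,\cE(\delta)$.

(iii): By \eqref{tcc}, the solutions in $\ball$ form the closed convex set $\ball\cap(\qd+\ker F'(\qd))$. So $\cR$ has a unique minimizer there, which we may take as $\qd$. By (ii) it suffices to show that $\varphi(r)\to0$ as $r\to0$. Otherwise there are $\eta>0$ and points $\bar q_n$ with $F'(\qd)(\bar q_n-\qd)\to0$ and $\cR(\bar q_n)\le\cR(\qd)-\eta$. They lie in $\ball$. A weak accumulation point is then a solution in $\ball$ with a smaller value of $\cR$, which is a contradiction.
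\end{proof}

\subsection{Convergence rates}\label{sub_rates}

Rates follow from bounds on $\varphi$. The arguments are standard, and the rates are the usual ones, cf.~\cite[Theorems 2 and 4]{KKV}.

\begin{thm}\label{rates}
Let Assumptions~\ref{assF} and~\ref{assD} hold.
\begin{itemize}
\item[(i)] If $\cR(\qd)-\cR(q)\le\psi(\|F(q)-g\|)$ on $\ball$ with a nondecreasing $\psi$, then $\cE(\delta)^2\le\rho\delta+\psi(4\delta/3)$.
\item[(ii)] Let $\cR=\|\cdot-q_0\|^2$ and $\qd-q_0=f(F'(\qd)^*F'(\qd))s$ with $s\ne0$. Here $f$ is continuous and increasing, $f(0)=0$, and $f(\lambda)/\sqrt\lambda$ is nonincreasing. Then, with $\Theta(\lambda)=\sqrt\lambda f(\lambda)$,
\[
\cE(\delta)^2\le\rho\delta+3\|s\|^2f\big(\Theta^{-1}(\delta/\|s\|)\big)^2 .
\]
In particular, $\|q_{k_*}-\qd\|=O(\delta^{2\nu/(2\nu+1)})$ if $f(\lambda)=\lambda^\nu$ with $0<\nu\le\frac12$.
\end{itemize}
\end{thm}

\begin{proof}
(i): The supremum defining $\varphi$ can be restricted to points with $\cR(q)\le\cR(\qd)$. These lie in $\ball$, where $\|F(q)-g\|\le\frac43\|F'(\qd)(q-\qd)\|$.

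(ii): Put $T=F'(\qd)$, $u=\qd-q_0$, $\lambda=\Theta^{-1}(\delta/\|s\|)$ and $w=(TT^*+\lambda)^{-1}Tu$. Spectral calculus, treating spectral values below and above $\lambda$ separately, gives $\|u-T^*w\|\le f(\lambda)\|s\|$ and $\|w\|\le f(\lambda)\|s\|/\sqrt\lambda$. For $v=q-\qd$ with $\|Tv\|\le\delta$ it follows that
\[
\cR(\qd)-\cR(q)=-2\langle u,v\rangle-\|v\|^2\le\|u-T^*w\|^2+2\delta\|w\|\le3\|s\|^2f(\lambda)^2 .\qedhere
\]
\end{proof}

\subsection{Computation of the Newton step}\label{sub_step}

Fix $q_k\in\ball$, $b\in G$ and $0<\sigma\le1$, and let $J=J(\sigma)$. Put $X=Q\times G$ and $X_j=Q_j\times G_j$, again with projections $P_j$. For $x=(h,p)\in X$ define
\[
Bx=(T^*p,-Th),\qquad \Psi(x)=\tfrac12\cR(q_k+h)+\tfrac12\|p\|^2-\sigma^{-1}\langle b,p\rangle .
\]
The operator $B$ is skew-adjoint, and $\Psi-\frac12\|\cdot\|^2$ is convex. The optimality system of the Newton step is $0\in\sigma\partial\Psi(x)+Bx$.

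Let $\hat B_j=P_jBP_j$ for $j\ge1$, and $\hat B_0=0$. The differences $D_j=\hat B_j-\hat B_{j-1}$ are skew-adjoint and satisfy $D_j=P_jD_jP_j$. For $x=(h,p)\in X_j$ we can compute $B_j(x)=(T_j^\sharp(p),-T_j(h))\in X_j$. By Assumption~\ref{assD} and $\|B\|\le1$,
\begin{equation}\label{Bj}
\|B-\hat B_j\|\le\eps_j,\qquad\|D_j\|\le3\eps_j,\qquad\|B_j(x)-\hat B_jx\|\le\eps_j\|x\| .
\end{equation}

We set $a_j=10\,\eps_j$ and choose powers of two $n_1\ge n_2\ge\dots\ge n_J\ge1$ with
\begin{equation}\label{nj}
\sum_{j=1}^J\frac{a_j}{n_j}\le\mu\sigma .
\end{equation}
The times $t=1,\dots,n_1$ are divided into $n_j$ consecutive blocks of equal length, called the \emph{periods} of level $j$. Each period of level $j+1$ is a union of periods of level $j$. Level $j$ has its own proximal centre $z_j\in X_j$, which changes only at the end of its periods.

\begin{algorithm}[Multilevel Newton step]\label{inner}
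Set $z_1=\dots=z_{J+1}=0$. For $t=1,\dots,n_1$:
\begin{enumerate}
\item For every $j\le J$ for which a period begins at $t$, set $y_j=B_j(z_j-P_jz_{j+1})$.
\item Set
\[
x(t)=\argmin_{x\in X}\ \sigma\Psi(x)+\sum_{j=1}^J\Big(\frac{a_j}2\|P_jx-z_j\|^2+\langle y_j,x\rangle\Big).
\]
\item For $j=1,\dots,J$ in this order, if a period of level $j$ ends at $t$, do the following. Let $\hat x_j$ be the mean of $P_jx$ over this period. Let $\bar y_{j-1}$ be the mean of the values $\hat y_{j-1}$ computed during it, with $\bar y_0=0$. Set
\[
\hat y_j=B_j(\hat x_j-P_jz_{j+1}),\qquad w_j=\hat y_j-y_j-\bar y_{j-1},\qquad z_j\leftarrow\hat x_j-w_j/a_j .
\]
\end{enumerate}
Let $\bar x=(h,p)$ be the mean of $x(1),\dots,x(n_1)$. The output is $q=q_k+h$.
\end{algorithm}

Step 2 involves no PDE solve. Level $j$ makes four calls per period.

\begin{thm}\label{step}
Let Assumptions~\ref{assF} and~\ref{assD} and condition \eqref{nj} hold.
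\begin{itemize}
\item[(i)] For all $\tilde x\in X$ with $\Psi(\tilde x)<\infty$,
\begin{equation}\label{gap}
\Psi(\bar x)-\Psi(\tilde x)+\sigma^{-1}\langle B\tilde x,\bar x\rangle+\frac{1-\theta}2\|\bar x-\tilde x\|^2\le\frac\theta2\|\tilde x\|^2 .
\end{equation}
\item[(ii)] The output $q$ satisfies \eqref{acc}.
\item[(iii)] The $n_j$ can be chosen so that the work of Algorithm~\ref{inner} is at most $80\mu^{-1}\cW(\sigma)$, where
\[
\cW(\sigma)=\frac1\sigma\Big(\sum_{j=1}^{J(\sigma)}\sqrt{\eps_jc_j}\Big)^2 .
\]
\end{itemize}
\end{thm}

\begin{proof}
(i): Let $H$ be the space of functions $\{1,\dots,n_1\}\to X$ with the inner product $\langle u,v\rangle_H=n_1^{-1}\sum_t\langle u(t),v(t)\rangle$. Let $M_j$ be averaging over the periods of level $j$. This is an orthogonal projection in $H$ that commutes with all bounded linear operators on $X$, and $M_jM_{j-1}=M_j$.

We regard $z_j,y_j,\hat x_j,\hat y_j,w_j$ as elements of $H$ that are constant on the periods of level $j$. Here $z_j$ is the centre used during the period, and $z_j^+=\hat x_j-w_j/a_j$ is its successor. Then $\hat x_j=P_jM_jx$ and $M_jz_{j+1}=z_{j+1}$. Put
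\[
d_j=\|P_jx-z_j\|_H\quad(j\le J),\qquad d_{J+1}=\|x\|_H .
\]

\emph{Step 1: the solver errors.} Define $\zeta_j$ and $\xi_j$, with values in $X_j$, by
\[
y_j=\hat B_j(z_j-z_{j+1})+\zeta_j,\qquad \hat y_j=\hat B_j(M_jx-z_{j+1})+\xi_j,
\]
and let $\xi_0=0$. Since $\|P_j(x-z_{j+1})\|_H\le d_{j+1}$, \eqref{Bj} gives
\begin{equation}\label{errs}
\|\zeta_j\|_H\le\eps_j(d_j+d_{j+1}),\qquad\|\xi_j\|_H\le\eps_jd_{j+1}.
\end{equation}
We have $\bar y_{j-1}=\hat B_{j-1}(M_jx-z_j)+M_j\xi_{j-1}$, and hence
\begin{equation}\label{wj}
w_j=D_j(M_jx-z_j)+\xi_j-\zeta_j-M_j\xi_{j-1}.
\end{equation}
By \eqref{Bj} and \eqref{errs}, $\|w_j\|_H\le\eps_j(6d_j+2d_{j+1})$. The Cauchy-Schwarz inequality gives $\|w_j\|_H^2\le44\,\eps_j^2(d_j^2+\frac12d_{j+1}^2)$, that is,
\begin{equation}\label{wbound}
\frac{\|w_j\|_H^2}{2a_j}\le2.2\,\big(\eps_jd_j^2+\eps_{j+1}d_{j+1}^2\big).
\end{equation}

\emph{Step 2: the optimality condition.} By the definition of $x(t)$, the function
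\[
\Phi=\sum_{j=1}^J\big(a_j(P_jx-z_j)+y_j\big)
\]
satisfies $-\Phi(t)\in\sigma\partial\Psi(x(t))$. Put $\Lambda=\|x-\tilde x\|_H$. Strong convexity of $\Psi$, averaging over $t$ and Jensen's inequality give
\begin{equation}\label{opt}
\sigma\big(\Psi(\bar x)-\Psi(\tilde x)\big)+\frac\sigma2\Lambda^2+\langle\Phi,x-\tilde x\rangle_H\le0 .
\end{equation}
Summation by parts, with $z_{J+1}=0$ and $\hat B_0=0$, shows that $\sum_jy_j=\sum_j(D_jz_j+\zeta_j)$. By \eqref{wj},
\[
D_jz_j+\zeta_j=D_jM_jx-a_j(\hat x_j-z_j^+)+\xi_j-M_j\xi_{j-1}.
\]
Consequently
\begin{equation}\label{Phi}
\Phi=\sum_{j=1}^JD_jM_jx+\xi_J+\sum_{j=1}^J\Phi_j,\qquad
\Phi_j=a_j(P_jx-\hat x_j)+(I-M_j)\xi_{j-1}+a_j(z_j^+-z_j).
\end{equation}

\emph{Step 3: testing with $x-\tilde x$.} Skew-adjointness gives $\langle D_jM_jx,x\rangle_H=\langle D_jM_jx,M_jx\rangle_H=0$. Therefore
\begin{equation}\label{T1}
\Big\langle\sum_jD_jM_jx+\xi_J,\,x-\tilde x\Big\rangle_H
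=\langle\hat B_J\tilde x,\bar x\rangle+\langle\xi_J,x-\tilde x\rangle_H
\ge\langle B\tilde x,\bar x\rangle-\eps_J\big(\|\tilde x\|+\|x\|_H\big)\Lambda .
\end{equation}
In the last step we used $\langle(\hat B_J-B)\tilde x,\tilde x\rangle=0$, \eqref{Bj} and \eqref{errs}.

The first two terms of $\Phi_j$ take values in $X_j$ and have mean zero on each period of level $j$. Their inner product with $x-\tilde x$ thus equals
\[
a_j\|P_jx-\hat x_j\|_H^2+\langle\xi_{j-1},P_jx-\hat x_j\rangle_H
\ge\frac{a_j}2\|P_jx-\hat x_j\|_H^2-0.2\,\eps_jd_j^2 ,
\]
where we used Young's inequality and $\|\xi_{j-1}\|_H\le2\eps_jd_j$.

For the third term we use, on each period, the identity
\[
2\langle z_j^+-z_j,\hat x_j-P_j\tilde x\rangle=\|z_j^+-P_j\tilde x\|^2-\|z_j-P_j\tilde x\|^2+\|\hat x_j-z_j\|^2-\|\hat x_j-z_j^+\|^2 .
\]
The first difference telescopes over the $n_j$ periods, starting from $z_j=0$. Hence
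\[
a_j\langle z_j^+-z_j,x-\tilde x\rangle_H\ge-\frac{a_j}{2n_j}\|\tilde x\|^2+\frac{a_j}2\|\hat x_j-z_j\|_H^2-\frac{\|w_j\|_H^2}{2a_j}.
\]
By orthogonality, $\|P_jx-\hat x_j\|_H^2+\|\hat x_j-z_j\|_H^2=d_j^2$. Adding the two estimates and using \eqref{wbound}, we find
\[
\langle\Phi_j,x-\tilde x\rangle_H\ge2.6\,\eps_jd_j^2-2.2\,\eps_{j+1}d_{j+1}^2-\frac{a_j}{2n_j}\|\tilde x\|^2 .
\]
In the sum over $j$, the term $-2.2\,\eps_{j+1}d_{j+1}^2$ is absorbed by the next level unless $j=J$. With \eqref{nj} this gives
\begin{equation}\label{T2}
\sum_{j=1}^J\langle\Phi_j,x-\tilde x\rangle_H\ge-1.1\,\eps_J\|x\|_H^2-\frac{\mu\sigma}2\|\tilde x\|^2 .
\end{equation}

\emph{Step 4: conclusion.} We insert \eqref{Phi}--\eqref{T2} in \eqref{opt}, and use $\eps_J\le\mu\sigma$ and $\|x\|_H\le\Lambda+\|\tilde x\|$. This yields
\[
\Psi(\bar x)-\Psi(\tilde x)+\sigma^{-1}\langle B\tilde x,\bar x\rangle+\tfrac12\Lambda^2
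\le\mu\big(1.6\|\tilde x\|^2+4.2\Lambda\|\tilde x\|+2.1\Lambda^2\big)\le5\mu\big(\|\tilde x\|^2+\Lambda^2\big).
\]
Since $5\mu=\theta/2$ and $\|\bar x-\tilde x\|\le\Lambda$, we obtain \eqref{gap}.

(ii): Let $\cR(\tilde q)<\infty$. Choose $\tilde x=(\tilde h,\tilde p)$ with $\tilde h=\tilde q-q_k$ and $\tilde p=(Th+b)/\sigma$. The first three terms of \eqref{gap} add up to
\[
\tfrac12\big(\cR(q)-\cR(\tilde q)\big)+\tfrac12\|\tilde p\|^2+\Big(\tfrac12\|p\|^2-\sigma^{-1}\langle T\tilde h+b,p\rangle\Big).
\]
The last bracket is at least $-\frac12\sigma^{-2}\|T\tilde h+b\|^2$. Moreover $\|\bar x-\tilde x\|\ge\|q-\tilde q\|$ and $\|\tilde x\|^2=\|\tilde q-q_k\|^2+\|\tilde p\|^2$. Multiplying \eqref{gap} by two gives \eqref{acc}.

(iii): We allocate the calls as in multilevel Monte Carlo methods \cite{Gil}. Put $S=\sum_{j\le J}\sqrt{a_jc_j}$, and let $n_j$ be the smallest power of two that is at least
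\[
N_j=\frac{S}{\mu\sigma}\sqrt{a_j/c_j}.
\]
The $N_j$ decrease with $j$, and $N_j\ge a_J/(\mu\sigma)>5$ by minimality of $J$. So $n_j\le2N_j$, condition \eqref{nj} holds, and $4\sum_jn_jc_j\le8S^2/(\mu\sigma)=80\mu^{-1}\cW(\sigma)$.
\end{proof}

\begin{rem}
The proof of \eqref{gap} uses no property of $\Psi$ other than strong convexity and lower semicontinuity. Take $\Psi(x)=\frac12\|x\|^2-\langle c,x\rangle$, and let $\tilde x$ solve $(\sigma+B)\tilde x=\sigma c$. Then \eqref{gap} becomes $(2-\theta)\|\bar x-\tilde x\|^2\le\theta\|\tilde x\|^2$. Algorithm~\ref{inner} thus solves the Tikhonov optimality system with relative error below $0.1$, uniformly in $\sigma$ and with a fixed coarsest level.
\end{rem}

\subsection{Computational work}\label{sub_work}

From now on, Algorithm~\ref{outer} obtains its trial points from Algorithm~\ref{inner}, with the $n_j$ of Theorem~\ref{step}\,(iii). The following is our main result.

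\begin{thm}\label{work}
Let Assumptions~\ref{assF} and~\ref{assD} hold, and let $L$ be the smallest level with $2\rho\eps_L\le\delta$. Then the conclusions of Theorems~\ref{conv} and~\ref{rates} hold, together with the following bounds.
\begin{itemize}
\item[(i)] With an absolute constant $C$, the total work is at most
\[
C\Big(\sum_{j=1}^Lc_j+\cW\big(\delta/\cE(\delta)\big)\Big).
\]
\item[(ii)] If $c_j\asymp2^{\gamma j}$, then as $\delta\to0$ the total work is
\[
\begin{cases}
O(\delta^{-\gamma})&\text{if }\gamma>1,\\
O\big(\delta^{-1}(1+\cE(\delta)|\log\delta|^2)\big)&\text{if }\gamma=1,\\
O\big(\delta^{-\gamma}+\cE(\delta)/\delta\big)&\text{if }0<\gamma<1 .
\end{cases}
\]
\item[(iii)] Suppose in addition that $\cR=\|\cdot-q_0\|^2$ and that $P_Lg^\delta$ is given. Suppose also that linear combinations and norms in $Q_j$ and $G_j$, and embeddings and projections between levels $j-1$ and $j$, take $O(c_j)$ operations. Then the bounds in (ii) also hold for all arithmetic operations outside the routines.
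\end{itemize}
\end{thm}

\begin{proof}
Theorems~\ref{conv} and~\ref{rates} apply by Theorem~\ref{step}\,(ii).

(i): We have $\ell_k\le L$ for all $k<k_*$. Since $0.96^{17}<\frac12$, each level occurs at most $17$ times among the $\ell_k$. The forward solves therefore cost at most $17\sum_{j\le L}c_j$.

A trial with parameter $\sigma$ costs $O(\cW(\sigma))$, including the one call needed for $Z$. Put $\sigma_\delta=\delta/\cE(\delta)$. By Theorem~\ref{conv}\,(i), \eqref{Eprop} and $r_k\ge100\delta$, every $\sigma$ tried in step $k$ satisfies
\begin{equation}\label{sigmak}
\frac1\sigma\le\frac{7\cE(r_k)}{r_k}\le\frac7{\sigma_\delta}\sqrt{\frac\delta{r_k}}\le\frac1{\sigma_\delta}.
\end{equation}
The function $\sigma\mapsto\sigma\cW(\sigma)$ is nonincreasing, and the trial values of $1/\sigma$ double. Hence the sum of $\cW(\sigma)$ over the trials of step $k$ is at most $14\sqrt{\delta/r_k}\,\cW(\sigma_\delta)$. The sum of $\sqrt{\delta/r_k}$ over $k<k_*$ is geometric and bounded by an absolute constant.

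(ii): We have $\sum_{j\le L}c_j\asymp\delta^{-\gamma}$. In the three cases, $\cW(\sigma)$ has the order $\sigma^{-\gamma}$, $\sigma^{-1}(1+|\log\sigma|)^2$ and $\sigma^{-1}$, respectively. Now use (i) and $\sigma_\delta\ge\delta/(2\rho)$.

(iii): For the quadratic penalty, step 2 of Algorithm~\ref{inner} reads
\[
\Big(\sigma+\sum_{j=1}^Ja_jP_j\Big)x=f_{J+1}+\sum_{j=1}^J(a_jz_j-y_j),\qquad f_{J+1}=\big(\sigma(q_0-q_k),\,b\big).
\]
Put $P_0=0$ and define $f_j=P_jf_{j+1}+a_jz_j-y_j\in X_j$ for $j=J,\dots,1$. The solution is given by
\[
(P_j-P_{j-1})x=\frac{(P_j-P_{j-1})f_j}{\sigma+a_j+\dots+a_J}\quad(j\le J),\qquad(I-P_J)x=\frac{(I-P_J)f_{J+1}}\sigma .
\]
Thus $f_j$ and $(P_j-P_{j-1})x$ are constant on each period of level $j$. Furthermore, $\hat x_j$ is the sum of $(P_j-P_{j-1})x$ and the mean of the values $\hat x_{j-1}$ in that period. The full vector $x(t)$ is therefore never formed. Each period of level $j$ requires a bounded number of operations on vectors in $X_j$, and a run takes $O(\sum_jn_jc_j)$ operations.

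The last formula also shows that $q-q_0\in Q_J$. By Theorem~\ref{conv}\,(i) and $\cE\le2\rho$, we have $J\le\ell_k+O(1)$ for all trials of step $k$. So $b$ and $q_k-q_0$ belong to level $\ell_k+O(1)$. Once per Newton step we compute their projections onto all levels up to this one, and the norms of the remainders, in $O(c_{\ell_k})$ operations. After that, $q-q_0$ and $Z$ take $O(c_J)$ operations per trial. Finally, all $P_\ell g^\delta$ with $\ell\le L$ are obtained in $O(c_L)$ operations. Summing as in (i) proves the claim.
\end{proof}

\begin{rem}
For $\gamma>1$, all linearized and adjoint solves together cost $O(\cE(\delta)^\gamma\delta^{-\gamma})$. For the $\cR$-minimizing solution this is $o(\delta^{-\gamma})$. Asymptotically, solving the ill-conditioned subproblems is thus negligible compared with the last evaluation of the nonlinear residual.
\end{rem}

\subsection{Optimality}\label{sub_opt}

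Fix $\gamma>0$, $0<\beta\le\infty$, $0<\nu\le\frac12$ and $K\ge46$. Let $\rho=1$, $q_0=0$, $\cR=\|\cdot\|^2$ and $c_j=2^{\gamma j}$, and fix nested spaces with $\dim Q_j=\dim G_j=\lceil2^{\beta j}\rceil$. For $\beta=\infty$ the spaces are infinite dimensional, and quotients involving $\beta$ are understood as limits.

Let $\mathcal P_\delta$ be the class of all problems, consisting of $F$, $\qd$, $g^\delta$ and the routines, that satisfy Assumptions~\ref{assF} and~\ref{assD} with linear $T_j$, and
\[
\qd=(F'(\qd)^*F'(\qd))^\nu s,\qquad\|s\|\le\tfrac12 .
\]
We consider deterministic algorithms that know these parameters, the spaces, $\delta$ and $g^\delta$. They learn about $F$ only through adaptively chosen calls, and all other computations are free. An algorithm is \emph{admissible} if its error is at most $K\delta^{2\nu/(2\nu+1)}$ on all of $\mathcal P_\delta$.

\begin{thm}\label{optimal}
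Let $\omega=(\beta+\gamma)/(1+\beta)$. The following hold for all sufficiently small $\delta$, with constants independent of $\delta$.
\begin{itemize}
\item[(i)] There is an admissible algorithm with work $O(\delta^{-\gamma}+\delta^{-\omega/(2\nu+1)})$ on $\mathcal P_\delta$.
\item[(ii)] Every admissible algorithm has work at least $c\,(\delta^{-\gamma}+\delta^{-\omega/(2\nu+1)})$ on some problem in $\mathcal P_\delta$, with $c>0$. This problem can be taken linear and with exact data.
\item[(iii)] An admissible algorithm that uses only one level, chosen in dependence on $\delta$, has worst case work at least $c\,\delta^{-\gamma-\beta/((1+\beta)(2\nu+1))}$.
\end{itemize}
\end{thm}

\begin{proof}
(i): By Theorem~\ref{rates}\,(ii), $\cE(\delta)\le2\delta^{2\nu/(2\nu+1)}$. So Algorithm~\ref{outer} is admissible, and $\sigma_\delta\ge\frac12\delta^{1/(2\nu+1)}$. If $\gamma\ge1$ or $\beta=\infty$, the claim follows from Theorem~\ref{work}\,(ii).

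Let $\gamma<1$ and $\beta<\infty$. In a trial with parameter $\sigma$, let $i\le J$ be the smallest level with $\eps_i\le\sigma^{1/(1+\beta)}$. We apply $T_i$ to a basis of $Q_i$ and store its matrix, which costs $O(\eps_i^{-\beta-\gamma})$. For $j\le i$, the operator $P_jT_iP_j$ and its adjoint satisfy \eqref{routines} and can be applied without further calls.

We now choose the $n_j$ as in Theorem~\ref{step}\,(iii), with $c_j$ replaced by $c_j'=4^{j-i}c_i$ for $j\le i$ and $c_j'=c_j$ for $j>i$. The terms $\eps_jc_j'$ decay geometrically on both sides of $j=i$. So the trial costs
\[
O\big(\eps_i^{-\beta-\gamma}+\eps_i^{1-\gamma}/\sigma\big)=O(\sigma^{-\omega}).
\]
By \eqref{sigmak}, these costs sum to $O(\sigma_\delta^{-\omega})$. The forward solves cost $O(\delta^{-\gamma})$ as before.

(ii): We prove the two lower bounds separately.

\emph{One accurate call is necessary.} Let $i$ be the largest level with $\eps_i^{2\nu/(2\nu+1)}>4K\delta^{2\nu/(2\nu+1)}$, so that $\eps_i\asymp\delta$. Write $\eps=\eps_i$ and $\kappa=\eps^{1/(2\nu+1)}$. Identify two-dimensional subspaces of $Q_1$ and $G_1$ with $\mathbb R^2$, and extend all operators by zero. Let $\Sigma=\operatorname{diag}(1,\kappa)$, let $U_\pm$ be the rotation by the angle $\pm\eps$, and put $F_\pm=U_\pm\Sigma$ and $g^\delta=g=(\frac13,0)$. The solutions
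\[
\qd_\pm=\tfrac13\big(\cos\eps,\ \mp\kappa^{-1}\sin\eps\big)
\]
satisfy the source condition, because $F_\pm^*F_\pm=\Sigma^2$ and $\|\Sigma^{-2\nu}\qd_\pm\|\le\sqrt2/3$. Since $\|F_\pm-\Sigma\|\le\eps$, the routines of both problems may use $\Sigma$ on the levels $j\le i$. On the other levels they are exact.

An algorithm that calls no level above $i$ returns the same output for both problems. For one of them its error is at least
\[
\tfrac12\|\qd_+-\qd_-\|=\frac{\sin\eps}{3\kappa}\ge\tfrac14\eps^{2\nu/(2\nu+1)}>K\delta^{2\nu/(2\nu+1)} .
\]
So an admissible algorithm must call a level above $i$, at a cost of order at least $\delta^{-\gamma}$.

\emph{Many calls are necessary.} We adapt Nemirovsky's resisting oracle \cite{Nem} to the hierarchy. Now put $\kappa=(3K)^{1/(2\nu)}\delta^{1/(2\nu+1)}$. Let $i$ be the smallest level with $\eps_i\le\kappa^{1/(1+\beta)}$, and let $m=\lfloor\eps_i/(2\kappa)\rfloor$. Then $m\asymp\kappa^{-\beta/(1+\beta)}$ and $2m\le\dim Q_i=\dim G_i$.

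For orthonormal systems $u_1,\dots,u_m\in Q_i$ and $v_1,\dots,v_m\in G_i$, and with $v_{m+1}=0$, define the linear operator $F=T$ by
\[
Tu_l=\frac{\eps_i}2(v_l-v_{l+1})\quad(1\le l\le m),\qquad T=0\ \text{ on }\{u_1,\dots,u_m\}^\perp .
\]
Then $\|T\|\le\eps_i$. Since $T(u_l+\dots+u_m)=\frac{\eps_i}2v_l$, the nonzero singular values of $T$ are at least $\eps_i/(2m)\ge\kappa$. Hence
\[
\qd=\frac{\kappa^{2\nu}}{2\sqrt m}\,(u_1+\dots+u_m)
\]
satisfies the source condition. The data $g^\delta=T\qd$ are a fixed multiple of $v_1$. Assumption~\ref{assD} holds if the routines return zero on the levels $j<i$ and exact values on the levels $j\ge i$.

Fix $v_1$, run the algorithm, and count only the calls on levels $j\ge i$. The argument of a call is the vector to which $T$ or $T^*$ is applied. At the $n$th call, $n\le m/2$, choose $u_n$ and $v_{n+1}$ orthogonal to the vectors already chosen and to the arguments of the first $n$ calls in the respective space. All later vectors will also be orthogonal to these arguments. The answer to the $n$th call is then determined by $u_1,\dots,u_n$ and $v_1,\dots,v_n$.

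Suppose that the algorithm stops after $n\le m/2$ counted calls. Complete the two systems in the same way, with $u_{n+1},\dots,u_m$ also orthogonal to the output. Each choice involves fewer than $2m$ linear constraints and is therefore possible. The error is at least
\[
\frac{\kappa^{2\nu}}2\sqrt{\frac{m-n}m}\ge\frac{\kappa^{2\nu}}{2\sqrt2}>K\delta^{2\nu/(2\nu+1)} .
\]
So an admissible algorithm does not stop that early. Completing the systems after $\lfloor m/2\rfloor$ counted calls gives a problem on which it makes more than $m/2$ of them. Its work there is at least $mc_i/2\asymp\kappa^{-\omega}\asymp\delta^{-\omega/(2\nu+1)}$.

(iii): By the first argument in (ii), each call on the chosen level has a cost of order at least $\delta^{-\gamma}$. By the second, more than $m/2$ calls are needed.
\end{proof}

\subsection{Application to a coefficient identification problem}\label{sub_ex}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a convex polygon or polyhedron with a conforming simplicial mesh, and let $f$ be piecewise polynomial on this mesh. We identify $q\in Q=L^2(\Omega)$ from $F(q)=u\in G=L^2(\Omega)$, where
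\[
A(q)u:=-\Delta u+qu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
We take a constant $q_0\ge0$ and $\cR=\|\cdot-q_0\|^2$. The data are given through $P_Lg^\delta$, with the spaces defined in the proof below.

\begin{thm}\label{example}
Let $\rho$ be sufficiently small and $\|\qd-q_0\|\le\rho/2$. With linear finite elements and multigrid solvers, Algorithms~\ref{outer} and~\ref{inner} yield the convergence and rates of Theorems~\ref{conv} and~\ref{rates}. The total number of arithmetic operations is
\[
O(\delta^{-3/2})\ \text{ for }d=3,\qquad O\big(\delta^{-1}(1+\cE(\delta)|\log\delta|^2)\big)\ \text{ for }d=2 .
\]
For $d=2$ this is $O(\delta^{-1})$ under any H\"older source condition.
\end{thm}

\begin{proof}
All constants below are uniform in $q\in\ball$, and unmarked norms are those of $L^2$. By elliptic regularity, the embedding $H^2\subset L^\infty$ and a Neumann series, $A(q)^{-1}\colon L^2\to H^2\cap H^1_0$ is bounded for small $\rho$. By symmetry, $\|A(q)^{-1}w\|\le C\|w\|_{L^1}$. We have $Tv=-A(q)^{-1}(uv)$ and
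\[
F(q)-F(\bar q)-F'(q)(q-\bar q)=A(q)^{-1}\big((q-\bar q)(F(q)-F(\bar q))\big).
\]
This gives \eqref{tcc} for small $\rho$, as in \cite{HNS}. Rescaling the norm of $G$, which changes only constants below, we obtain Assumption~\ref{assF}.

Refine the mesh uniformly and shape regularly. Assign to level $j$ the first mesh whose width $h$ satisfies $h^2\le\bar c\,\eps_j$, with a small constant $\bar c$. Let $Q_j=G_j$ consist of the discontinuous piecewise linear functions on this mesh. Then $P_j$ acts elementwise. Both $T$ and $T^*=-uA(q)^{-1}$ map $L^2$ boundedly into $H^2$, since $H^2$ is an algebra. Hence $\|T-P_jTP_j\|\le Ch^2$.

The form of $A(q)$ is symmetric and uniformly equivalent to the inner product of $H_0^1$, because $H_0^1\subset L^4$. By the Aubin-Nitsche argument, the Galerkin solution operator for continuous linear elements differs from $A(q)^{-1}$ by $O(h^2)$ as a map from $L^2$ to $L^2$. These two facts give the smoothing property of Richardson's iteration and the approximation property in $L^2$. Nested iteration with W-cycles \cite[Chapters 5--7]{Hac} therefore defines a linear operator $S_j$ that can be applied in $O(h^{-d})$ operations and satisfies
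\[
\|S_jw-A(q)^{-1}w\|\le Ch^2\|w\| .
\]
Put $u_j=S_jf$ and
\[
F_j(q)=u_j,\qquad T_j(v)=-S_j(u_jv),\qquad T_j^\sharp(p)=-P_j(u_jS_jp).
\]
Then $\|u_j-u\|\le Ch^2$. An inverse estimate gives $\|u_j\|_{L^\infty}\le C(1+h^{2-d/2})\le C$. Furthermore,
\begin{align*}
\|T_j(v)-Tv\|&\le Ch^2\|u_jv\|+C\|(u_j-u)v\|_{L^1}\le Ch^2\|v\|,\\
\|u_jS_jp-uA(q)^{-1}p\|&\le Ch^2\|u_j\|_{L^\infty}\|p\|+\|u_j-u\|\,\|A(q)^{-1}p\|_{L^\infty}\le Ch^2\|p\| .
\end{align*}
For small $\bar c$ this proves \eqref{proj} and \eqref{routines}, with $c_j\asymp h^{-d}\asymp2^{jd/2}$.

The iterate $q_k$ is piecewise linear on level $\ell_k+O(1)$. Its stiffness matrices on all levels in use are assembled once per Newton step, on the finest mesh and then by Galerkin coarsening, in $O(c_{\ell_k})$ operations. The claim now follows from Theorem~\ref{work}\,(ii) and (iii) with $\gamma=d/2$.
\end{proof}

\begin{rem}
For linear $F$, condition \eqref{tcc} is void. The same estimates therefore cover the identification of a source $q$ from the values of $A(q_0)^{-1}q$ on any union of cells of the initial mesh, with a norm on the data restricted to that set. No information on how ill-posed this problem is enters the analysis.
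\end{rem}

\section{Conclusions and Remarks}\label{sec_concl}

Under the tangential cone condition, the cost of resolving the PDE and the cost caused by ill-conditioning add rather than multiply. If the cost of a solve grows faster than the inverse of its tolerance, the first term dominates, and the inverse problem has the complexity of a single forward solve. Under H\"older source conditions, Theorem~\ref{optimal} gives the exact complexity for all cost exponents.

The results have some limitations. They are asymptotic, our constants are large and have not been optimized, and we report no numerical experiments. For $\gamma=1$ without a source condition, we do not know whether the factor $|\log\delta|^2$ is necessary. For nonquadratic penalties such as total variation, Theorem~\ref{work} counts the PDE solves but not the proximal steps in Algorithm~\ref{inner}. Theorem~\ref{optimal} likewise counts only PDE solves, and its lower bounds concern deterministic algorithms.

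\begin{thebibliography}{99}
\small

\bibitem{Bak} A.~B. Bakushinskii, The problem of the convergence of the iteratively regularized Gauss-Newton method, Comput. Math. Math. Phys. 32 (1992), 1353--1359.

\bibitem{CKW} C.~Clason, B.~Kaltenbacher, D.~Wachsmuth, Functional error estimators for the adaptive discretization of inverse problems, Inverse Problems 32 (2016), 104004.

\bibitem{DD} A.~Dr\u{a}g\u{a}nescu, T.~F. Dupont, Optimal order multilevel preconditioners for regularized ill-posed problems, Math. Comp. 77 (2008), 2001--2038.

\bibitem{Fle} J.~Flemming, Existence of variational source conditions for nonlinear inverse problems in Banach spaces, J. Inverse Ill-Posed Probl. 26 (2018), 277--286.

\bibitem{Gil} M.~B. Giles, Multilevel Monte Carlo path simulation, Oper. Res. 56 (2008), 607--617.

\bibitem{Hac} W.~Hackbusch, Multi-Grid Methods and Applications, Springer, 1985.

\bibitem{HNS} M.~Hanke, A.~Neubauer, O.~Scherzer, A convergence analysis of the Landweber iteration for nonlinear ill-posed problems, Numer. Math. 72 (1995), 21--37.

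\bibitem{HV} M.~Hanke, C.~R. Vogel, Two-level preconditioners for regularized inverse problems I: Theory, Numer. Math. 83 (1999), 385--402.

\bibitem{JXZ} B.~Jin, Y.~Xu, J.~Zou, A convergent adaptive finite element method for electrical impedance tomography, IMA J. Numer. Anal. 37 (2017), 1520--1550.

\bibitem{Kal} B.~Kaltenbacher, V-cycle convergence of some multigrid methods for ill-posed problems, Math. Comp. 72 (2003), 1711--1730.

\bibitem{KKV} B.~Kaltenbacher, A.~Kirchner, S.~Veljovi\'c, Goal oriented adaptivity in the IRGNM for parameter identification in PDEs I: reduced formulation, arXiv:1309.6800.

\bibitem{KKV2} B.~Kaltenbacher, A.~Kirchner, B.~Vexler, Goal oriented adaptivity in the IRGNM for parameter identification in PDEs II: all-at-once formulations, arXiv:1310.6576.

\bibitem{KS} B.~Kaltenbacher, J.~Schicho, A multi-grid method with a priori and a posteriori level choice for the regularization of nonlinear ill-posed problems, Numer. Math. 93 (2002), 77--107.

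\bibitem{King} J.~T. King, Multilevel algorithms for ill-posed problems, Numer. Math. 61 (1992), 311--334.

\bibitem{KB} D.~Kovalev, E.~Borodich, On linear convergence in smooth convex-concave bilinearly-coupled saddle-point optimization: lower bounds and optimal algorithms, arXiv:2411.14601.

\bibitem{LO} G.~Lan, Y.~Ouyang, Mirror-prox sliding methods for solving a class of monotone variational inequalities, arXiv:2111.00996.

\bibitem{MNN} K.-A. Mardal, B.~F. Nielsen, M.~Nordaas, Robust preconditioners for PDE-constrained optimization with limited observations, BIT 57 (2017), 405--431.

\bibitem{Nem} A.~S. Nemirovsky, Information-based complexity of linear operator equations, J. Complexity 8 (1992), 153--175.

\bibitem{PJ} A.~Paing, A.~Jacot, Convex optimization is free when accuracy is expensive, arXiv:2609.35418.

\bibitem{Rie} A.~Rieder, A wavelet multilevel method for ill-posed problems stabilized by Tikhonov regularization, Numer. Math. 75 (1997), 501--522.

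\bibitem{SSZ} J.~Sch\"oberl, R.~Simon, W.~Zulehner, A robust multigrid method for elliptic optimal control problems, SIAM J. Numer. Anal. 49 (2011), 1482--1503.

\bibitem{Tse} P.~Tseng, A modified forward-backward splitting method for maximal monotone mappings, SIAM J. Control Optim. 38 (2000), 431--446.

\bibitem{WWZ} S.~Weissmann, A.~Wilson, J.~Zech, Multilevel optimization for inverse problems, Proc. Mach. Learn. Res. 178 (2022); arXiv:2204.13732.

\bibitem{ZJ} J.~Zhang, P.~Jaillet, Multi-timescale primal dual hybrid gradient with application to distributed optimization, arXiv:2506.15387.

\end{thebibliography}

\end{document}
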